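# Uniform K-stability does not imply the existence of extremal generalized Kähler structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A toric Poisson manifold with an extremal generalized Kähler structure has a uniformly relatively K-stable moment polytope. The converse is known for small Poisson tensors. We show that it fails in general, in every sufficiently large dimension. The counterexamples are products of projective spaces with a torus-invariant Poisson tensor. We construct a singular solution of the constant scalar curvature equation and show by convexity that it excludes smooth solutions.

## 1. Introduction

A generalized Kähler (GK) structure of symplectic type on a complex manifold $(M,J)$ is a symplectic form $F$ taming $J$ such that $-F^{-1}J^*F$ is integrable. It determines a holomorphic Poisson tensor $\sigma$. Let $\mathcal{GK}_{\sigma,\alpha}$ be the space of such $F$ with given $\sigma$ and $[F]=\alpha$. Boulanger [Bo] and Goto [Go] defined a scalar curvature for these structures. Apostolov, Streets and Ustinovskiy [ASU] proposed characterizing by stability the existence of extremal elements of $\mathcal{GK}_{\sigma,\alpha}$, which include those of constant scalar curvature.

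In the toric case one obtains GK structures by adding a constant skew matrix to the Hessian of a symplectic potential. Building on [Bo], Wang [W1] showed that this can be done with a real skew matrix $A$ of any size. In [W2] he introduced a second skew matrix $B$. Invariant Poisson tensors correspond complex-linearly to the matrices $A+iB$.

The best previous results on existence are as follows.

* If $\mathcal{GK}_{\sigma,\alpha}$ contains a toric extremal structure, the moment polytope is uniformly relatively K-stable. Conversely, if the polytope is stable in this sense, extremal structures exist for all *sufficiently small* multiples of $\sigma$ [ASU, Theorem 1.8]. This uses the Kähler existence theorems [CC, He].
* The equation does not involve $A$, so no smallness is needed when $B=0$ [ASU].
* Apostolov, Pym and Streets [APS] conjecture that Poisson K-polystability characterizes existence for small multiples of $\sigma$. They prove the existence part on Kähler–Einstein Fano manifolds and leave large Poisson tensors open.
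* On products, Huang and Sheng [HS] show that extremal potentials split when $B$ is block diagonal. They construct non-split solutions for small mixed $B$ on $\mathbb{CP}^1\times\mathbb{CP}^1$.

The missing part of the toric Yau–Tian–Donaldson correspondence is therefore whether stability implies existence for *every* invariant Poisson tensor. We show that it does not.

### Toric facts

Let $P=\{\ell_i\ge0\}$ be the Delzant polytope of $\alpha$, and let $u_0=\sum \ell_i\log \ell_i$. Let $\mathcal S_B$ be the set of $u\in u_0+C^\infty(P)$ such that $D^2u+iB$ is positive definite in the interior of $P$ and, tangentially, in the interior of every face. Put
$$X_u=\operatorname{Re}(D^2u+iB)^{-1},\qquad \partial\partial X=\sum_{l,m}\partial_l\partial_mX^{lm}.$$
Our $(u,A,B)$ is twice that of [ASU]. We use three facts from [ASU, Theorem 1.8 and §6]. The first and third are also recalled in [HS, §§1.3, 2.1, 2.2].

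**(F1)** Up to equivariant isomorphism, the invariant elements of $\mathcal{GK}_{\sigma,\alpha}$ are given by the $u\in\mathcal S_B$. Such an element is extremal if and only if $-\partial\partial X_u$ equals the extremal affine function of $P$. This function is independent of $A$ and $B$.

**(F2)** If $\mathcal{GK}_{\sigma,\alpha}$ has an invariant element, then each of its extremal elements is isometric to an invariant extremal element.

**(F3)** For $u\in \mathcal S_B$, the matrix $X_u$ is smooth on $P$. For smooth $\phi$,
$$\int_P X_u:D^2\phi=\int_{\partial P}\phi+\int_P\phi\,\partial\partial X_u,$$
where the boundary measure depends only on the $\ell_i$.

### The result

Let $M=\mathbb{CP}^{2k-1}\times\mathbb{CP}^1$ and $\alpha=2\pi(H_1+2\Lambda^{-1}H_2)$, where $H_1,H_2$ are the hyperplane classes. Then
$$P=\Big\{x\in\mathbb R^{2k}_{\ge0}:\sum x_i=1\Big\}\times\{-1\le t\le1\},$$
and the $\ell_i$ are the $x_i$ and $(1\pm t)/\Lambda$. Set
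$$r=x_1+\dots+x_k,\qquad B=b\,(\mathrm dr\otimes \mathrm dt-\mathrm dt\otimes \mathrm dr).$$

**Theorem 1.** *There is $\delta\in(0,1)$ with the following property. Fix $\tau\in(\pi,\pi+\delta)$ and $\varepsilon\in(0,\delta)$, and put*
$$b=\frac{\tau}{k-1},\qquad \Lambda=\frac{\varepsilon}{b^2}.$$
*Let $A$ be arbitrary and let $\sigma$ correspond to $A+iB$. For all sufficiently large $k$, the space $\mathcal{GK}_{\sigma,\alpha}$ is nonempty and contains no extremal structure. The same holds on $M\times\mathbb{CP}^1$, with $B$ pulled back.*

The class $\alpha$ contains a product of Fubini–Study metrics, so $P$ is uniformly K-stable. We obtain counterexamples in every large dimension, and $\alpha/2\pi$ is rational when $\tau$ and $\varepsilon$ are.

Take $A=0$. Constant scalar curvature structures exist for small multiples of $\sigma$ and, by (F1), for all real multiples of $i\sigma$. They do not exist for $\sigma$. Hence no condition that is invariant under rescaling $\sigma$, such as Poisson K-polystability, can characterize existence. In particular, the smallness requirement in the conjecture of [APS] cannot be dropped. Our lower bound for $k$ is not explicit, and we make no claim about low dimensions.

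The proof is an adiabatic construction in the spirit of [Fi], with $1/k$ as the small parameter. The following is motivation only. For large $k$, the $t$-profile of $X^{tt}$ solves $Y''+\omega^2Y=\text{const}$, and the branch of positive profiles ends at $|\omega|=\pi$. Smoothness at $r=0$ would force $\omega\to\tau>\pi$. Instead $\omega\to\pi$, and the solution becomes singular.

## 2. A singular solution excludes smooth ones

Write
$$j=k-1,\qquad \Theta=r(1-r),\qquad p=\Theta^{j},\qquad \mathcal R=(0,1)\times(-1,1).$$
Let $U_0(r,t)$ be a function on $\mathcal R$ with
$$(D^2U_0)^{-1}=X^0:=\operatorname{diag}\big(\Theta,\ \Lambda(1-t^2)/2\big).$$
We also regard $B$ as a $2\times2$ matrix on $\mathcal R$.

**Proposition 2.** *Under the hypotheses of Theorem 1 there is $U\in C^2(\mathcal R)$ with $D^2U+iB>0$ such that $U$ and $X=\operatorname{Re}(D^2U+iB)^{-1}$ satisfy:*

(a) *$D^2U\le C\,D^2U_0$ and $X\le C\,\Theta^{-1}X^0$ for some $C=C(k)$;*

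(b) *$\int_{\mathcal R}p\,(X-X^0):D^2\psi=0$ for all $\psi\in C^2(\overline{\mathcal R})$;*

(c) *$U_{tt}(r,0)\to0$ as $r\to0$.*

*Proof of Theorem 1, assuming Proposition 2.* Write $x=(ry,(1-r)y')$, with $y,y'$ in standard simplices. Lebesgue measure is a constant multiple of $p\,\mathrm dr\,\mathrm dt\,\mathrm dy\,\mathrm dy'$, and
$$D^2u_0=D^2U_0+r\sum \frac{\mathrm dy_i^2}{y_i}+(1-r)\sum\frac{\mathrm dy_i'^2}{y_i'}.\tag{1}$$
Since $b^2\det X^0\le\varepsilon/8$, we have $\pm iB\le\sqrt{\varepsilon/8}\,D^2u_0$, also along faces. So $u_0\in\mathcal S_B$, and $\mathcal{GK}_{\sigma,\alpha}$ has an invariant element.

Suppose there is an extremal element. By (F2) there is an extremal $\tilde u\in\mathcal S_B$. The Kähler metric of $u_0$ has constant scalar curvature, so (F1) and (F3) give
$$\int_P\big(X_{\tilde u}-(D^2u_0)^{-1}\big):D^2\phi=0\qquad\text{for all }\phi\in C^2(P).\tag{2}$$
The positive Hermitian matrix $(D^2\tilde u+iB)^{-1}$ has bounded real part, so it is bounded. Since $D^2\tilde u+iB-D^2u_0$ is also bounded, so is $X_{\tilde u}:D^2u_0$.

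Put $\Psi=U-U_0$ and $u=u_0+\Psi(r,t)$. In the splitting (1), the forms $D^2u+iB$ and $D^2u_0$ are block diagonal and differ only in the $(r,t)$ block. For fixed $y,y'$, the map $(r,t)\mapsto(x,t)$ is affine. Hence (b) and Fubini's theorem show that (2) also holds for $X_u$. By (a), $X_u:D^2u_0\le C/\Theta$, which is integrable on $P$.

For $0<\mu<1$, let $\Psi_\mu(r,t)=\Psi(\frac12+\mu(r-\frac12),\mu t)$. This lies in $C^2(\overline{\mathcal R})$. By (a), $\pm D^2\Psi_\mu\le C D^2U_0$ uniformly in $\mu$. Test both identities with $\Psi_\mu-(\tilde u-u_0)$, subtract, and let $\mu\to1$. Dominated convergence gives
$$\int_P\operatorname{tr}\big[(\mathcal G^{-1}-\tilde{\mathcal G}^{-1})(\mathcal G-\tilde{\mathcal G})\big]=0,\qquad \mathcal G=D^2u+iB,\quad\tilde{\mathcal G}=D^2\tilde u+iB.$$
The integrand is $-\sum(e_l-1)^2/e_l$, where the $e_l>0$ are the eigenvalues of $\tilde{\mathcal G}^{-1}\mathcal G$. Thus $D^2u=D^2\tilde u$, as in the uniqueness argument of [Do].

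But $\tilde u_{tt}$ is continuous and positive on the compact set $P\cap\{t=0\}$. This contradicts (c). An extra factor $\mathbb{CP}^1$ only adds another block to (1). ∎

The rest of the paper proves Proposition 2.

## 3. The rescaled equation

Let $\langle\cdot\rangle$ denote the mean over $t\in[-1,1]$, and put $\Pi f=f-\langle f\rangle$ and $d=1-|t|$. For $|\omega|\le\pi$ define
$$Y=Y_\omega(t)=\frac{\cos\omega t-\cos\omega}{\omega^2},\qquad\lambda=\frac{\sin\omega}\omega,\qquad\kappa=-\cos\omega,$$
by continuity at $\omega=0$. Then
$$Y_{tt}+\omega^2Y=\kappa,\quad Y(\pm1)=0,\quad Y_t(\pm1)=\mp\lambda,\quad\omega^2\langle Y\rangle=\kappa+\lambda.\tag{3}$$
Since $Y=2\omega^{-2}\sin\frac{\omega(1+t)}2\sin\frac{\omega(1-t)}2$, we have $Y\asymp d(d+\lambda)$ uniformly in $\omega$. Also $|Y_t|\le d+\lambda$.

**Lemma 3.** *For $\tau>\pi$ and $\varepsilon>0$ there are a diffeomorphism $r\mapsto\omega$ from $[0,1]$ to $[-\pi,\pi]$ and a smooth function $a>1$ on $[0,1]$ such that*
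$$a\omega=\tau(1-2r),\qquad a(a-1)\lambda=\varepsilon\Theta\langle Y\rangle .$$
*Moreover $a(1-r)=a(r)$, and $\max a\to1$ as $(\tau,\varepsilon)\to(\pi,0)$.*

*Proof.* The function
$$q(\omega)=\frac{\lambda}{\langle Y\rangle}=\Big(\sum_{n\ge1}\frac2{n^2\pi^2-\omega^2}\Big)^{-1}$$
is smooth and even, with $q(\pi)=0$ and $q'<0$ on $(0,\pi]$. The equation
$$4a(a-1)q=\varepsilon(1-a^2\omega^2/\tau^2)$$
has a unique root $a>1$, which is smooth and even in $\omega$. Differentiating gives
$$4(2a-1)qa'+4a(a-1)q'=-2\varepsilon a\omega\,(a\omega)'/\tau^2 .$$
If $(a\omega)'\le0$ at some $\omega>0$, then $a'<0$ there. The left side is then negative and the right side nonnegative, which is impossible. So $a\omega$ is a diffeomorphism onto $[-\tau,\tau]$, and we define $r$ by $a\omega=\tau(1-2r)$. The last claim follows from $a\le\tau/|\omega|$ and $a-1\le\varepsilon/(4q)$. ∎

Define $\beta(r)>0$ by $a=1+\beta^2\langle Y\rangle$. Then $\lambda=\varepsilon\Theta/(a\beta^2)$. We choose $\delta$ so small that $\max\beta\le\beta_*$, the absolute constant of Lemma 5. We now fix $\tau$ and $\varepsilon$. The functions $a,\beta,\omega,\lambda,Y$ do not depend on $j$. Unless stated otherwise, constants are independent of $j$, and $o(1)$ refers to $j\to\infty$.

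Define a coordinate $s\in\mathbb R$ by $\partial_s=\eta\,\partial_r$, where $\eta=b\Theta/(a\beta)$. Put $c=\Lambda/\lambda$. Then
$$c\eta^2=\Theta/a,\qquad c\eta=\beta/b,\qquad \nu:=\partial_s\log p=\omega/\beta .$$
For a function $U(r,t)$, define $h_0,h_1,h_2$ by
$$\frac\Theta aU_{rr}=1+h_0,\qquad\frac\beta bU_{rt}=h_1,\qquad cU_{tt}=\beta^2+\frac{1+h_2}Y.\tag{4}$$
This rescaling turns $b$ into $\beta$. Write $X^{rr}=\frac\Theta a\hat X^{ss}$, $X^{rt}=\frac\beta b\hat X^{st}$ and $X^{tt}=c\hat X^{tt}$. Inverting the $2\times2$ matrix gives
$$\hat X^{ss}=\frac{1+h_2+\beta^2Y}{\mathcal D},\qquad\hat X^{st}=-\frac{Yh_1}{\mathcal D},\qquad\hat X^{tt}=\frac{Y(1+h_0)}{\mathcal D},\tag{5}$$
where
$$\mathcal D=(1+h_0)(1+h_2)+\beta^2Yh_0-Yh_1^2 .$$
The equation to be solved is $S(U)=0$, where
$$S(U):=\frac{\partial\partial\big(p(X-X^0)\big)}{pc}=D_1D_2(\hat X^{ss}-a)+2D_1\partial_t\hat X^{st}+\partial_t^2\hat X^{tt}+\lambda .\tag{6}$$
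Here $D_1=\partial_s+\partial_s\log(p\beta)$ and $D_2=\partial_s+\partial_s\log(p\Theta/a)$. Both equal $\partial_s+\nu+O(1/j)$. For $h_0=h_1=h_2=0$ and frozen coefficients, (3) shows that (6) vanishes:
$$\nu^2(1+\beta^2Y-a)+Y_{tt}+\lambda=0.\tag{7}$$
We shall solve the system
$$\mathcal E(U):=\big(\langle\hat X^{ss}\rangle-a,\ \Pi S(U)\big)=0 .$$

## 4. Function spaces

Let $\varrho=1-t^2+\Theta$, so that $\varrho\asymp d+\lambda$. Write $f=O_*(w)$ if
$$|(\Theta\partial_r)^l(\varrho\partial_t)^mf|\le C_{lm}w\qquad\text{for all }l,m\ge0.$$
Write $f=o_*(w)$ if in addition each $C_{lm}$ can be taken to be $o(1)$.

For $r\le1/4$, put $\varsigma=2\pi/\omega-2$. This is $r$ times a smooth positive function. By the product formula for $Y$, the function $Y$ is $(1-t^2)((1+\varsigma)^2-t^2)$ times a smooth positive function there. Using the symmetry $r\mapsto1-r$, we get
$$Y=(1-t^2)\,\varrho\,\Upsilon,\qquad \Upsilon^{\pm1}=O_*(1).\tag{8}$$

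We regard functions of $(s,t)$ as rotationally invariant functions on $N=\mathbb R\times S^2$, with the auxiliary metric
$$\mathrm ds^2+\frac{\mathrm dt^2}Y+\frac{4Y}{\lambda^2}\,\mathrm d\theta^2,\qquad\theta\in\mathbb R/2\pi\mathbb Z .$$
Its volume form is $2\lambda^{-1}\mathrm ds\,\mathrm dt\,\mathrm d\theta$.

This metric has bounded geometry, uniformly in $j$. To see this, work near $s=s_0$ and let $\lambda_0=\lambda(s_0)$.

* Where $d<\lambda_0/2$, use $s-s_0$ and $\zeta=Re^{i\theta}$, with $R^2=d/\lambda_0$. By (3) and (8), $Y=\lambda d\,\upsilon(s,R^2)$, where $\upsilon(s,0)=1$ and $\upsilon^{\pm1}$ are bounded with all derivatives. The fibre metric is $4(\lambda_0/\lambda)(\upsilon^{-1}\mathrm dR^2+\upsilon R^2\mathrm d\theta^2)$.
* Near a point $(s_0,t_0,\theta_0)$ with $d\ge\lambda_0/4$ and $\varrho=\varrho_0$, we have $Y\asymp\varrho_0^2$. Use $s-s_0$, $(t-t_0)/\varrho_0$ and $\varrho_0(\theta-\theta_0)/\lambda_0$.

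The same charts work for the product metrics obtained by freezing $s=s_0$. They also show that a function which is smooth up to $t=\pm1$ and is $O_*(1)$ is bounded in every $C^m(N)$.

Let $\mathbb H^m$ be the space of invariant functions, or vector fields, that are symmetric under $t\mapsto-t$ and have finite norm
$$\sup_{s_0}\|f\|_{H^m(N\cap\{|s-s_0|<1\})}.$$
Since $\dim N=3$, the space $\mathbb H^2$ embeds in $C^0_b$, is closed under products, and is a module over $C^2_b$, all with uniform constants. The mean $\langle\cdot\rangle$ commutes with $\partial_s$, so by Jensen's inequality it is uniformly bounded on $\mathbb H^m$.

**Lemma 4.** *The maps $f\mapsto Yf_{tt}$ and $f\mapsto(Yf)_{tt}$ are uniformly bounded from $\mathbb H^{m+2}$ to $\mathbb H^m$.*

*Proof.* Since $(Yf_t)_t$ is the fibre Laplacian, it suffices to treat $Y_tf_t$. In charts of the second kind this is a first-order operator with bounded coefficients. In a polar chart it is a smooth bounded multiple of
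$$R^{-1}f_R(\zeta)=\int_0^1x\,(\Delta_\zeta f)(x\zeta)\,\mathrm dx .$$
Composition with $\zeta\mapsto x\zeta$ has norm at most $1/x$ on $H^m$. Minkowski's inequality finishes the proof. ∎

## 5. The linear problem

Freeze $\omega,\beta$ and $\nu=\omega/\beta$. Linearize (5) and (6) at $h_0=h_1=h_2=0$, in the direction $(h_0,h_1,h_2)=(v+f_{ss},f_{st},Yf_{tt})$ with $v=v(s)$. The linearization of $\mathcal E$ is $-\mathcal P$, where
$$\mathcal P(v,f)=\Big(\langle K\rangle,\ \Pi\Big[(\partial_s+\nu)^2K+2(\partial_s+\nu)(Yf_{st})_t+\big(\beta^2Y^2(v+f_{ss})+Y^2f_{tt}\big)_{tt}\Big]\Big),$$
$$K=(1+\beta^2Y)^2(v+f_{ss})+\beta^2Y^2f_{tt}.$$
We use the subscript $s$ for functions of $s$ alone, and $\perp$ for even invariant functions with $\langle f\rangle=0$. In the next lemma all norms are taken on $\mathbb R\times S^2$ with the frozen metric.

**Lemma 5.** *There is an absolute constant $\beta_*\in(0,1)$ such that, for $|\omega|<\pi$ and $0<\beta_{\min}\le\beta\le\beta_*$, the operator*
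$$\mathcal P:H^2_s\times H^4_\perp\to H^2_s\times L^2_\perp$$
*is invertible, and $\|\mathcal P^{-1}\|\le C(\beta_{\min})$.*

*Proof.* In Steps 1–4 all constants are absolute. Primes denote $\partial_t$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mathrm dt/2)$. Let $L=-\partial_tY\partial_t$, acting on invariant functions on $S^2$. Let $f(t)$ be even with mean zero, and put $g=Lf$.

*Step 1: basic bounds.* Since $Y\ge d^2/C$, Hardy's inequality gives $\|f\|^2\le C(f,g)$. Also $Yf'=\int_t^1g$ and $|Y'|\le CY/d$. A second use of Hardy's inequality gives
$$\|f\|+\|Y'f'\|+\|Yf''\|\le C\|g\|,\qquad0\le(f,g)\le C\|g\|^2.\tag{9}$$
Put $V=2\omega^2Y-\kappa$. From $L^2f=(Y^2f'')''+(YY''f')'$, from (3), and by integration by parts,
$$(Y^2f'')''+\omega^2Y^2f''=(L-V)g,\qquad\langle Y^2f''\rangle=-2\langle Yg\rangle.\tag{10}$$

*Step 2: positivity.* Using $Y'^2=\lambda^2+2\kappa Y-\omega^2Y^2$, we compute
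$$(L-V)1=\kappa-2\omega^2Y,\qquad(L-V)Y=-\lambda^2-2\kappa Y.$$
So $\operatorname{span}\{1,Y\}$ is invariant under $L-V$. The restriction has trace $-\kappa$ and determinant $-2$, so its larger eigenvalue is $\frac12(\sqrt{\kappa^2+8}-\kappa)\ge1$.

The two eigenfunctions in this span are even and have at most two zeros. By Sturm's oscillation theorem they are the two lowest even eigenfunctions. Hence $L-V\ge1$ on even functions orthogonal to $1$ and $Y$. By (3), $\Pi(L-V)\Pi Y=2\lambda\,\Pi Y$.

Write $g=g_1+g_2$, with $g_1\in\mathbb C\,\Pi Y$ and $g_2\perp1,Y$. Then
$$\begin{aligned}Q&:=((L-V)g,g)+4\beta^2\omega^2|\langle Yg\rangle|^2\\&\ge\big(2\lambda+4\beta^2\omega^2\|\Pi Y\|^2\big)\|g_1\|^2+\|g_2\|^2\ \ge\ \beta^2\|g\|^2/C,\end{aligned}\tag{11}$$
because $\|\Pi Y\|$ and $\lambda+\omega^2$ are bounded below.

*Step 3: a model operator.* For $\operatorname{Re}z\ge0$ put
$$Tf=\Pi\big[(L-V)g+4\beta^2\omega^2\langle Yg\rangle Y\big]+2zg+z^2f,$$
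$$\mathcal N=(\beta^2+|z|)\|g\|+|z|^2\|f\| .$$
We claim that
$$\mathcal N\le C\|Tf\|.\tag{12}$$
We have $(Tf,g)=Q+2z\|g\|^2+z^2(f,g)$. If $z\ne0$, divide by $z$ and take real parts. This gives $2|z|\|g\|\le\|Tf\|$.

If $|z|\le1$, it follows that $Q\le C\|Tf\|\|g\|$, and (9) and (11) give (12). If $|z|\ge1$, then $\|g\|\le\|Tf\|$, and (12) follows from
$$Tf=(L+z)^2f+O(\|g\|),\qquad\|L^2f\|+|z|^2\|f\|\le2\|(L+z)^2f\|.\tag{13}$$
The last inequality holds by the spectral theorem, since $L\ge0$ and $\operatorname{Re}z\ge0$.

*Step 4: the full operator.* Take the Fourier transform in $s$ of $\mathcal P(v,f)=(F_0,F_1)$, so that $\partial_s$ becomes $i\xi$. Put $z=\xi^2-i\nu\xi$. Then
$$\operatorname{Re}z\ge0,\qquad\xi^2\le|z|,\qquad|\beta^2(i\xi+\nu)^2-\omega^2|\le2\beta^2|z|.$$
By (9), (10) and $\langle f\rangle=0$, the first equation gives
$$v=2\beta^2\langle Yg\rangle+O\big(|F_0|+\beta^4\|g\|+\beta^2|z|\|f\|\big).\tag{14}$$
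Modulo constants, the terms of the second equation that contain $v$ equal
$$2\omega^2Yv+O\big(\beta^2(1+|z|)|v|\big).$$
By (9), the terms that contain $f$ equal
$$z^2f+2zg+\omega^2Y^2f''+(Y^2f'')''+O\big(\beta^2|z|\|g\|+\beta^2|z|^2\|f\|\big).$$
Put $\mathcal F=(1+|z|)|F_0|+\|F_1\|$. Substituting (10) and (14), we get
$$\|Tf\|\le C\mathcal F+C\beta^2\mathcal N .$$
If $\beta_*$ is small enough, (12) now yields $\mathcal N+\|Tf\|\le C\mathcal F$.

*Step 5: conclusion.* Let constants now depend on $\beta_{\min}$. Then $1+|z|\asymp1+\xi^2$ and $\|g\|\le C\mathcal F$. By (13) and (14),
$$(1+\xi^2)|v|+\|(1+\xi^2+L)^2f\|\le C\big((1+\xi^2)|F_0|+\|F_1\|\big).$$
For each $\xi$ the system is a compact perturbation of the isomorphism $(v,f)\mapsto(v,L^2f)$. It is injective, hence bijective. Plancherel's theorem and elliptic estimates in bounded geometry finish the proof. The constant factor $\lambda^{-1}$ in the volume form appears on both sides of the estimate. ∎

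## 6. An exact solution at the singular end

The fibres of $N$ have area comparable to $1/\Theta$. An error that is small in $\mathbb H^0$ must therefore have a mean square on the fibres that decays as $r\to0,1$. To achieve this we need an exact solution of the limiting equation for finite $j$.

Put $a_\infty=a(0)=\tau/\pi>1$ and $w_\infty=(a_\infty-1)Y_\pi$, so that $w_\infty\asymp d^2$. Let $\phi_\infty$ be the even function with $\phi_\infty(0)=0$ and $\phi_\infty''=1/w_\infty+\pi^2$.

**Lemma 6.** *For large $j$ there are $\omega_j=\pi+o(1)$ and smooth even functions $w\asymp d^2$ and $\phi$ on $(-1,1)$ with the following properties. With $a_j=\tau/\omega_j$ and $H=e^{-\phi/j}$,*
$$\phi''=\frac1w+\omega_j^2+\frac{\phi'^2}{j^2},\qquad(wH)''+\omega_j^2\,wH=\Big(a_j-1+\frac{a_j}j\Big)H.\tag{15}$$
*Moreover $\phi(0)=0$, $|w'|\le Cd$, and $|(\phi-\phi_\infty)^{(m)}|\le o(1)\,d^{-m}$ for each $m\ge1$.*

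*Proof.* Consider the closed convex set of pairs $(w,\omega)\in C[0,1)\times[\pi-1,\pi+1]$ with $w_\infty/2\le w\le2w_\infty$. Give it the topology of locally uniform convergence.

Given such a pair, solve the first equation of (15), with $\omega$ in place of $\omega_j$ and $\phi(0)=\phi'(0)=0$. We have $1/w+\omega^2\le C_0/d^2$ for a fixed $C_0$. For large $j$, comparison gives $0\le\phi'\le2C_0/d$ on $[0,1)$. Therefore
$$\Big(\frac{1-t'}{1-t}\Big)^{2C_0/j}\le\frac{H(t')}{H(t)}\le1\qquad(0\le t\le t'<1).\tag{16}$$
It follows that $\tilde\omega\mapsto\int_0^1H\cos\tilde\omega t\,\mathrm dt$ converges in $C^1$ to $\sin\tilde\omega/\tilde\omega$, uniformly in the pair. So it has a unique zero $\tilde\omega$ in $[\pi-1,\pi+1]$, and $\tilde\omega=\pi+o(1)$. Put $\tilde a=\tau/\tilde\omega$ and
$$\tilde w(t)=\Big(\tilde a-1+\frac{\tilde a}j\Big)\int_t^1\frac{\sin\tilde\omega(t'-t)}{\tilde\omega}\,\frac{H(t')}{H(t)}\,\mathrm dt'.$$
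By (16), $|\tilde w-w_\infty|\le o(1)\,d^2$ and $|\tilde w'|\le Cd$.

Thus $(w,\omega)\mapsto(\tilde w,\tilde\omega)$ is a continuous self-map with relatively compact image. By the Schauder–Tychonoff theorem it has a fixed point, which solves (15). The choice of $\tilde\omega$ gives $(wH)'(0)=0$, so the even extensions of $w$ and $\phi$ are smooth.

Differentiating (15) gives, inductively, $|w^{(m)}|\le C_md^{2-m}$ and $|\phi^{(m)}|\le C_md^{-m}$ for $m\ge1$. The first equation gives $|\phi''-\phi_\infty''|\le o(1)\,d^{-2}$. Integration gives the case $m=1$ of the last claim. Interpolation on intervals of length comparable to $d$ gives the cases $m\ge3$. ∎

Define
$$U^c=a_jr\big(\log r+j^{-2}\phi(t)\big).$$
Since $b=a_j\omega_j/j$, we have $\det(D^2U^c+iB)=a_j^2/(j^2w)$. Hence
$$X_c^{rr}=\frac{rw\phi''}{a_j},\qquad X_c^{rt}=-\frac{w\phi'}{a_j},\qquad X_c^{tt}=\frac{j^2w}{a_jr}.$$
By (15),
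$$j(j+1)w\phi''-2j(w\phi')'+j^2w''=j^2\big[H^{-1}(wH)''+\omega_j^2w+1\big]=a_j\,j(j+1).$$
This identity and its mean over $t$ say that
$$\partial\partial\big(r^j(X_c-\operatorname{diag}(r,0))\big)=0,\qquad\langle X_c^{rr}\rangle=r.\tag{17}$$
For the mean we used that $w'$ and $w\phi'$ vanish at $t=\pm1$.

## 7. The approximate solution

Let $W(r,t)$ be even in $t$, with $W(r,0)=0$ and $W_{tt}=\lambda(1/Y+\beta^2)$. We have
$$\frac\lambda Y=\frac\omega2\sum_\pm\cot\frac{\omega(1\pm t)}2 .$$
So $W-\sum_\pm(1\pm t)\log(1\pm t)$ is smooth on $(0,1)\times[-1,1]$. For $r\le1/4$ it equals
$$-\sum_\pm(1\pm t+\varsigma)\log(1\pm t+\varsigma)$$
plus a function smooth on $[0,1/4]\times[-1,1]$. Consequently
$$W_{rr},\,W_{rt}=O_*(1/\varrho),\qquad W(0,t)=0,\qquad\Lambda^{-1}W_r(0,t)=j^{-2}a_\infty\phi_\infty(t).\tag{18}$$
The last identity uses $\lambda=\varepsilon\Theta/(a\beta^2)$ and $\beta(0)^2=\pi^2(a_\infty-1)$.

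Choose $U_1(r)$ with $U_1''=a/\Theta$. Let $\chi(r)$ be a fixed cutoff equal to $1$ on $[0,1/8]$ and supported in $[0,1/4]$. Put $\psi=a_j\phi-a_\infty\phi_\infty$ and
$$U_2=\chi(r)\Big[(a_j-a_\infty)\,r\log r+j^{-2}r\,\psi\big((1-r)t\big)\Big],$$
$$U_*=U_1(r)+\Lambda^{-1}W(r,t)+U_2(r,t)+U_2(1-r,t).$$
Let $h_0^*,h_1^*,h_2^*$ be the functions (4) for $U_*$.

**Lemma 7.** *The functions $h_0^*$, $\varrho h_1^*$ and $h_2^*$ are smooth up to $t=\pm1$ and are $o_*(1)$. The function $h_2^*$ vanishes at $t=\pm1$. Moreover $\mathcal E(U_*)\to0$ in $\mathbb H^2_s\times\mathbb H^0_\perp$.*

*Proof.* Recall that $\Lambda\asymp j^2$ and $b\asymp1/j$. By (18), the function $U_1+\Lambda^{-1}W$ has
$$h_0=O_*(j^{-2}),\qquad \varrho h_1=O_*(j^{-1}),\qquad h_2=0.$$
On the support of $\chi$ we have $1-(1-r)|t|\asymp\varrho$. By Lemma 6, the $rr$ and $rt$ derivatives of $\chi r\psi((1-r)t)$ are $o_*(1/\varrho)$, and its $tt$ derivative is $o_*(\Theta/\varrho^2)$. Together with $a_j\to a_\infty$, this proves the assertions about the $h_i^*$.

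Put $E=\langle\hat X^{ss}\rangle-a$, evaluated at $U_*$. By (5)–(8),
$$|S(U_*)|+\sum_{l\le2}|\partial_s^lE|\le o(1)\quad\text{uniformly}.\tag{19}$$

Next we compare $U_*$ with $U^c$ on $\Omega=\{r\le1/8,\ d\ge r\}$. There $\varrho\asymp d$, $Y\asymp d^2$, and
$$U_*-U^c=(U_1-a_\infty r\log r)+\Lambda^{-1}\big(W-rW_r(0,t)\big)+j^{-2}r\big(\psi((1-r)t)-\psi(t)\big).$$
The first term is a smooth function of $r\in[0,1/8]$, independent of $j$. The other two are $j^{-2}O_*(r^2/d)$, by Taylor's formula, (18) and Lemma 6. So the quantities $h_0$, $d\,h_1$ and $h_2$ of $U_*$ and $U^c$ differ by $O_*(r/d)$.

For $U^c$ we have $\mathcal D=Y\beta^2a_j^2/(\tau^2w)\asymp1$ on $\Omega$. By (5), the quantities $\hat X^{ss}$, $\hat X^{st}/d$ and $\hat X^{tt}/d^2$ are $O_*(1)$ for both functions, and they differ by $O_*(r/d)$.

By (17), the expression (6) vanishes at $U^c$ once $p$ is replaced by $r^j$ and $X^0$ by $\operatorname{diag}(r,0)$. In (6), this replacement changes $D_1$ and $D_2$ by $O_*(r)$, replaces the subtracted $a$ by $a/(1-r)$, and deletes the term $\lambda$. Hence $|S(U_*)|\le Cr/d$ on $\Omega$. The same argument applies near $r=1$, and elsewhere $\lambda/\varrho$ is bounded below. Thus
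$$|S(U_*)|\le C\lambda/\varrho\quad\text{everywhere}.$$
Combining this with (19),
$$\lambda^{-1}\int_{-1}^1|S(U_*)|^2\,\mathrm dt\le o(1)\,\lambda^{-1}\int_{-1}^1(\lambda/\varrho)^{3/2}\,\mathrm dt=o(1).$$
So $\Pi S(U_*)\to0$ in $\mathbb H^0$.

For $U^c$ we have $\hat X^{ss}=aw\phi''/(a_j(1-r))$. For $r\le1/8$ and all $t$, this is bounded together with its $s$-derivatives, and its mean is $a/(1-r)$ by (17). Splitting the mean at $d=r$ gives $|\partial_s^lE|\le Cr\log(1/r)$ for $r\le1/8$ and $l\le2$. Hence everywhere
$$|\partial_s^lE|\le\min\{o(1),\,C\lambda^{3/4}\}.$$
So $\lambda^{-1}|\partial_s^lE|^2=o(1)$ uniformly, and $E\to0$ in $\mathbb H^2$. ∎

## 8. Proof of Proposition 2

**The nonlinear map.** For $\mathbf x=(v,f)\in\mathbb H^2_s\times\mathbb H^4_\perp$, put
$$U=U_*+U_v(r)+f/c,\qquad \Theta U_v''/a=v .$$
Let $D_3=\partial_s-\partial_s\log\beta$ and $D_4=\partial_s+\partial_s\log\lambda$. Both equal $\partial_s+O(1/j)$, and
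$$h_0=h_0^*+v+D_3D_4f,\qquad h_1=h_1^*+(D_4f)_t,\qquad h_2=h_2^*+Yf_{tt}.$$

Consider the vector field $\mathbf h=Yh_1\partial_t$ on $N$. It satisfies
$$|\mathbf h|^2=Yh_1^2,\qquad \partial_t\hat X^{st}=-\operatorname{div}(\mathbf h/\mathcal D).$$
Its increment $Y(D_4f)_t\,\partial_t$ is the fibrewise gradient of $D_4f$. By Lemmas 4 and 7, the triple $(h_0,\mathbf h,h_2)$ is a term that is $o(1)$ in $C^2_b$, plus a uniformly bounded linear function of $\mathbf x$ with values in $\mathbb H^2$.

The expressions (5) are rational in this triple. By the multiplication properties of $\mathbb H^2$ and Lemma 4,
$$\mathcal E(U)=\mathcal E(U_*)-\mathcal L\mathbf x+\mathcal Q(\mathbf x)\quad\text{in }\mathbb H^2_s\times\mathbb H^0_\perp .$$
Here $\mathcal L$ is linear and uniformly bounded, and $\mathcal Q(0)=0$. On a ball of fixed radius,
$$\|\mathcal Q(\mathbf x)-\mathcal Q(\mathbf x')\|\le C(\|\mathbf x\|+\|\mathbf x'\|)\|\mathbf x-\mathbf x'\|.\tag{20}$$

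**A right inverse.** Fix a large number $\ell$. For $n\in\mathbb Z$, let $\mathcal P_n$ be the operator of Lemma 5 frozen at $s=n\ell$. These operators have uniformly bounded inverses, because $\beta$ has a positive minimum on $[0,1]$.

On $\{|s-n\ell|\le3\ell\}$, the ratios of $Y,\lambda,\beta$ to their frozen values tend to $1$ with all derivatives as $j\to\infty$, and $\nu-\nu(n\ell)\to0$. This holds uniformly in $n$, by (8) and because $\partial_s=O(1/j)\,\Theta\partial_r$. By Lemmas 4 and 7, $\mathcal L-\mathcal P_n\to0$ there in operator norm.

Choose a partition of unity $\chi_n(s)$ supported in $|s-n\ell|\le\ell$. Choose cutoffs $\tilde\chi_n$ equal to $1$ on that set and supported in $|s-n\ell|\le2\ell$. Both can be taken with $m$-th derivatives $O(\ell^{-m})$. Put $\mathcal I_0=\sum_n\tilde\chi_n\mathcal P_n^{-1}\chi_n$. Then
$$\mathcal L\mathcal I_0-\mathrm{Id}=\sum_n[\mathcal P_n,\tilde\chi_n]\mathcal P_n^{-1}\chi_n+\sum_n(\mathcal L-\mathcal P_n)\tilde\chi_n\mathcal P_n^{-1}\chi_n .$$
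Use the equivalent norms defined by windows of length $\ell$. Each window meets a bounded number of the supports. So the first sum has norm at most $C/\ell$, and the second is $o(1)$ for fixed $\ell$. Choosing first $\ell$ and then $j$ large, we obtain a right inverse $\mathcal I$ of $\mathcal L$, bounded independently of $j$.

By Lemma 7 and (20), the map $F\mapsto\mathcal E(U_*)+\mathcal Q(\mathcal IF)$ is a contraction of a small ball for large $j$. Its fixed point gives $\mathbf x=\mathcal IF$ with $\|\mathbf x\|=o(1)$ and $\mathcal E(U)=0$.

**Properties (a) and (c).** Fix a large $j$; constants may now depend on it. By Sobolev embedding, $U\in C^2(\mathcal R)$, and $h_0,|\mathbf h|,h_2$ are uniformly small. So $1+h_0$ and $\mathcal D$ are close to $1$, and $D^2U+iB>0$. By (4), (5) and (8),
$$U_{rr}\le \frac C\Theta,\qquad U_{tt}\le \frac{C\lambda}Y\le\frac C{1-t^2},$$
$$X^{rr}\le C\Theta,\qquad|X^{rt}|\le C,\qquad X^{tt}\le\frac{C(1-t^2)}\Theta .$$
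Since $D^2U$ and $X$ are positive definite, the diagonal bounds give (a). They also give $U_{tt}(r,0)\le C\Theta$, which is (c).

**Property (b).** Let $\psi$ now denote a smooth function on $\overline{\mathcal R}$ that vanishes near $r=0$ and $r=1$. We claim that
$$\int_{\mathcal R}p\,(X-X^0):D^2\psi=\int_{\mathcal R}pc\,S(U)\,\psi.\tag{21}$$
First let $\mathbf x$ be any small smooth pair. At $t=\pm1$ we have $h_2=0$, and hence $(1+h_0)/\mathcal D=1$. So at $t=\pm1$,
$$X^{rt}=X^{tt}=0,\qquad\partial_tX^{tt}=cY_t=\mp\Lambda .$$
These values agree with those of $X^0$, so integration by parts produces no boundary terms. Both sides of (21) are continuous in $\mathbf x$ for the local $H^2\times H^4$ norm. By density, (21) holds for our solution.

Since $\Pi S(U)=0$, the function $S(U)$ depends only on $r$. Since $\langle\hat X^{ss}\rangle=a$, we have $\langle X^{rr}\rangle=\Theta$, so the left side of (21) vanishes whenever $\psi=\psi(r)$. Hence $S(U)=0$, and (b) holds for $\psi$ vanishing near $r=0,1$.

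For a general smooth $\psi$, cut it off at distance $\mu$ from $r=0,1$. Since $X^{rr}=O(\Theta)$ and $X^{rt}=O(1)$, the terms containing derivatives of the cutoff contribute $O(\mu^{j})$. Since $pX$ is integrable, we may let $\mu\to0$, and then pass from smooth $\psi$ to $\psi\in C^2(\overline{\mathcal R})$. This proves (b), and completes the proofs of Proposition 2 and Theorem 1. ∎
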